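\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\KMSi}{\mathrm{KMS}_{\infty}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\title[Drift and ground states]{Drift and ground states from Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A finitely generated group $G$, together with a positive function on a set of generators, determines a quantum statistical model: a corner in the graph $C^*$-algebra \cite{KPRR} of the Cayley graph, equipped with a generalized gauge action. Christensen and Thomsen \cite{CT} classified the equilibrium states of this model that come from the abelianization of $G$. They call these states abelian, and for a nilpotent group there are no others. Suppose that the abelianization has rank $n\geq 1$. Their theorem says that abelian $\beta$-KMS states first appear at a critical value $\beta_0>0$, where there is exactly one, and that for each $\beta>\beta_0$ they form a copy of the simplex of probability measures on the sphere $S^{n-1}$. It says moreover that the limits of such states as $\beta\to\infty$, the abelian $\KMSi$ states in the sense of \cite{CM}, form a copy of the same simplex. The last assertion is the hard one. It is proved in \cite{CT} by cutting the sphere up with polyhedral cones and building a homeomorphism skeleton by skeleton, a construction which fills nearly half of that paper.

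The purpose of this note is to give a short proof of the whole theorem. We write down the homeomorphism, in the opposite direction, by a formula which is the same at all temperatures. An extremal abelian state is given by a probability vector on the generators, hence by a random walk on $G$. This walk has a drift in $\R^n$, and we send the state to the direction of the drift. If two such probability vectors have drifts in the same direction, then a positive combination of their two relative entropies equals a multiple of the difference of their inverse temperatures. At a fixed temperature this forces the vectors to be equal. At zero temperature the same conclusion holds, because we are free to decide which of two approximating sequences is cooled faster. The resulting argument, in Section \ref{sec:proof}, takes less than a page and involves no cones, faces or induction. It also shows that the extremal state with a given direction converges as $\beta\to\infty$, which makes the convexity of the set of abelian $\KMSi$ states evident. In the last section we compute the limits in two examples.

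No result of \cite{CT} is assumed. Lemma \ref{lem:kms} is taken from there, with essentially the original proof, and so are the sets $N_\beta$ and $N_\infty$ and the compactness arguments in Proposition \ref{prop:finite} and Corollary \ref{cor:main}. In place of Choquet theory we use de Finetti's theorem, whose short proof is included; its connection with characters of semigroups is well known, see \cite{Re}. As in \cite{CT}, the corollaries on nilpotent groups depend on a theorem of Margulis \cite{Ma}.

The tools are classical. At a fixed finite temperature, the parametrization by the direction of the drift goes back to Hennequin \cite{He} and to the work of Ney and Spitzer \cite{NS} on Martin boundaries; see \cite{Ri} for spheres of harmonic functions on more general graphs with a nilpotent symmetry group. Relative entropy is the standard means of showing that a member of an exponential family is determined by its mean \cite{Cs}. The closest relative of the zero temperature statement is Birch's theorem \cite{Bi}, in the form which says that the moment map identifies the non-negative part of a toric variety with a polytope, see \cite[Section 4.2]{Fu} and \cite[Theorem 2.2]{PSV}. A parametrization by drifts in the same spirit appears in \cite{LT}. After a change of coordinates one could read off the homeomorphism type of $N_\infty$ from Birch's theorem, but that would only move the work into the citation, and we do not use it. What we add is the comparison of parallel drifts at two different temperatures, which deals with all boundary points at once.

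\section{The algebra and the action}

\begin{assumption}
Throughout, $G$ is a group with neutral element $e_0$, and $Y\subseteq G$ is a finite set with $\#Y\geq 2$ which generates $G$ as a semigroup. A function $F:Y\to\R$ is fixed.
\end{assumption}

Let $O_Y$ be the Cuntz algebra \cite{Cu} generated by isometries $V_s$, $s\in Y$, with $\sum_s V_sV_s^*=1$. For a word $t=(t_1,\dots,t_l)$ in the alphabet $Y$ put
$$
\overline t=t_1\cdots t_l\in G,\qquad V_t=V_{t_1}\cdots V_{t_l},\qquad F(t)=F(t_1)+\dots+F(t_l).
$$
For the empty word these are $e_0$, $1$ and $0$. By a \emph{monomial} we mean an element $V_tV_w^*$ with $\overline t=\overline w$. The monomials span a unital $*$-algebra, and its closure $O_Y(G)$ carries the one-parameter group
$$
\alpha^F_\tau(V_tV_w^*)=e^{i\tau(F(t)-F(w))}V_tV_w^*,\qquad \tau\in\R .
$$
This is the system for which the results of \cite{CT} are stated. Its identification with a corner in the $C^*$-algebra of the Cayley graph is explained in \cite[Section 2]{CT} and plays no role below.

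The projections $V_tV_t^*$ generate a copy of $C(Y^{\N})$, in which $V_tV_t^*$ is the indicator function of the set $tY^{\N}$ of sequences beginning with $t$. We denote by $E:O_Y\to C(Y^{\N})$ the usual conditional expectation, which annihilates $V_tV_w^*$ when $t\neq w$.

\section{KMS states and harmonic vectors}

Let $\beta\in\R$. The monomials span a dense invariant $*$-algebra of analytic elements. Hence, cf. \cite[Section 5.3.1]{BR}, a state $\omega$ on $O_Y(G)$ is a \emph{$\beta$-KMS state} for $\alpha^F$ exactly when
\begin{equation}\label{eq:kms}
\omega(ab)=e^{\beta(F(w)-F(t))}\omega(ba)
\end{equation}
for all monomials $a=V_tV_w^*$ and $b$. A \emph{normalized $\beta$-harmonic vector} is a function $\psi:G\to[0,\infty)$ with $\psi(e_0)=1$ and
$$
\psi(g)=\sum_{s\in Y}e^{-\beta F(s)}\psi(gs),\qquad g\in G .
$$

\begin{lemma}\label{lem:kms}
A state $\omega$ on $O_Y(G)$ is a $\beta$-KMS state if and only if there is a function $\psi:G\to[0,\infty)$ such that
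\begin{equation}\label{eq:psi}
\omega(V_tV_w^*)=\delta_{t,w}\,e^{-\beta F(t)}\psi(\overline t)
\end{equation}
for all monomials. The function $\psi$ is then a normalized $\beta$-harmonic vector.
\end{lemma}

\begin{proof}
Let $\omega$ be a $\beta$-KMS state. Taking $b=a^*$ in \eqref{eq:kms} shows that $e^{\beta F(t)}\omega(V_tV_t^*)$ depends only on $\overline t$. Call it $\psi(\overline t)$. Then $\psi(e_0)=1$, and $\psi$ is harmonic because $V_tV_t^*=\sum_sV_{ts}V_{ts}^*$. It is strictly positive, since $\psi(g)\geq e^{-\beta F(x)}$ for any word $x$ with $\overline x=g^{-1}$. As $\#Y\geq2$, it follows that $\omega(V_xV_x^*)<1$ for every non-empty word $x$. In particular $e^{-\beta F(x)}<1$ if in addition $\overline x=e_0$.

Now let $a=V_tV_w^*$ be a monomial with $t\neq w$. If $w=tx$ or $t=wx$, then $\overline x=e_0$, and \eqref{eq:kms} with $b=1$ gives $\omega(a)=e^{\pm\beta F(x)}\omega(a)$, so $\omega(a)=0$. Otherwise $V_w^*V_t=0$, and $\omega(a)=\omega(V_tV_t^*a)=\omega(aV_tV_t^*)=0$.

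Conversely, assume \eqref{eq:psi}, and let $a=V_tV_w^*$ and $b=V_{t'}V_{w'}^*$ be monomials. Both sides of \eqref{eq:kms} vanish unless there is a word $x$ with $(t',w')=(wx,tx)$ or $(t,w)=(w'x,t'x)$. In the first case $ab=V_{tx}V_{tx}^*$ and $ba=V_{wx}V_{wx}^*$. In the second $ab=V_tV_t^*$ and $ba=V_wV_w^*$. In both cases \eqref{eq:kms} follows from \eqref{eq:psi} and $\overline t=\overline w$.
\end{proof}

\section{The abelian KMS states}

A $\beta$-KMS state is \emph{abelian} if its vector $\psi$ satisfies $\psi(hgk)=\psi(hkg)$ for all $g,h,k\in G$. Replacing $h$ by $hg^{-1}k^{-1}$, one sees that this means that $\psi$ factors through $G/[G,G]$. For the corollaries on nilpotent groups we quote the following.

\begin{thm}[Margulis \cite{Ma}]\label{thm:margulis}
If $G$ is nilpotent, every extreme point of the set of normalized $\beta$-harmonic vectors is a homomorphism from $G$ to the multiplicative group $(0,\infty)$.
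\end{thm}

The normalized $\beta$-harmonic vectors satisfy $\psi(\overline t)\leq e^{\beta F(t)}$, so they form a compact convex set in $\R^G$. By the Krein--Milman theorem, every KMS state is therefore abelian when $G$ is nilpotent.

\subsection{Mixtures of Bernoulli measures}

Let $\Delta_Y$ be the simplex of probability vectors on $Y$. For $p\in\Delta_Y$ and a word $t=(t_1,\dots,t_l)$ put $p_t=p_{t_1}\cdots p_{t_l}$. We write $\Prob(X)$ for the Borel probability measures on a compact space $X$, with the weak* topology. Given $\nu\in\Prob(\Delta_Y)$, let $\omega_\nu$ be the state on $O_Y(G)$ obtained by integrating $E(\cdot)$ against the measure $\int p^{\otimes\N}\,\mathrm d\nu(p)$. Thus
$$
\omega_\nu(V_tV_w^*)=\delta_{t,w}\int p_t\,\mathrm d\nu(p).
$$
The functions $p\mapsto p_t$ span a dense subspace of $C(\Delta_Y)$. Hence the continuous affine map $\nu\mapsto\omega_\nu$ is injective, and so it is a homeomorphism onto its image. The next lemma is de Finetti's theorem, with the standard proof by sampling, cf. \cite{DF}.

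\begin{lemma}\label{lem:finetti}
Let $\omega$ be a state on $O_Y(G)$ such that $\omega=\omega\circ E$ and such that $\omega(V_tV_t^*)$ is unchanged when the letters of $t$ are permuted. Then $\omega=\omega_\nu$ for some $\nu\in\Prob(\Delta_Y)$.
\end{lemma}

\begin{proof}
Let $m$ be the measure on $Y^{\N}$ defined by $\omega$, and let $\nu_k$ be the distribution under $m$ of the vector of letter frequencies in $(y_1,\dots,y_k)$. For a word $t$ of length $l$,
$$
\int p_t\,\mathrm d\nu_k(p)=k^{-l}\sum_{1\leq i_1,\dots,i_l\leq k}m\{y:\ y_{i_1}=t_1,\dots,y_{i_l}=t_l\}.
$$
Each term with distinct indices equals $m(tY^{\N})$, and the proportion of such terms tends to $1$ as $k\to\infty$. So any cluster point $\nu$ of $(\nu_k)$ will do.
\end{proof}

For $\beta\in\R$ put
$$
N_\beta=\left\{p\in\Delta_Y:\ p_s=e^{\xi(s)-\beta F(s)}\text{ for some }\xi\in\Hom(G,\R)\text{ and all }s\in Y\right\}.
$$

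\begin{thm}\label{thm:mix}
The set $N_\beta$ is compact, and $\nu\mapsto\omega_\nu$ is an affine homeomorphism from $\Prob(N_\beta)$ onto the set of abelian $\beta$-KMS states.
\end{thm}

\begin{proof}
Define $f_t\in C(\Delta_Y)$ by $f_t(p)=e^{\beta F(t)}p_t$, so that $f_{tw}=f_tf_w$. We claim that
\begin{equation}\label{eq:N}
N_\beta=\{p\in\Delta_Y:\ f_t(p)=f_w(p)\text{ whenever }\overline t=\overline w\}.
\end{equation}
Indeed, if $p\in N_\beta$ then $f_t(p)=e^{\xi(\overline t)}$. If $p$ lies in the right-hand side, then $\overline t\mapsto f_t(p)$ is a multiplicative function $G\to[0,\infty)$ with value $1$ at $e_0$, so it has the form $e^{\xi}$. This proves \eqref{eq:N}, and hence compactness.

If $\nu\in\Prob(N_\beta)$, then $\psi(\overline t)=\int f_t\,\mathrm d\nu$ is well defined and factors through $G/[G,G]$, so $\omega_\nu$ is an abelian $\beta$-KMS state by Lemma \ref{lem:kms}. Conversely, let $\omega$ be an abelian $\beta$-KMS state with vector $\psi$. By \eqref{eq:psi} and Lemma \ref{lem:finetti}, $\omega=\omega_\nu$ for some $\nu\in\Prob(\Delta_Y)$, and then $\int f_t\,\mathrm d\nu=\psi(\overline t)$. If $\overline t=\overline w=g$,
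$$
\int(f_t-f_w)^2\,\mathrm d\nu=\psi(g^2)-2\psi(g^2)+\psi(g^2)=0 .
$$
So the support of $\nu$ lies in $N_\beta$ by \eqref{eq:N}.
\end{proof}

When $G/[G,G]$ is finite we have $\Hom(G,\R)=0$. There is then one abelian $\beta$-KMS state if $\sum_se^{-\beta F(s)}=1$, and none otherwise.

\subsection{The shape of $N_\beta$}

\begin{assumption}\label{ass}
From here on $F(s)>0$ for all $s\in Y$, and $G/[G,G]$ has rank $n\geq1$.
\end{assumption}

Let $g\mapsto c_g$ be a homomorphism $G\to\R^n$ whose coordinates form a basis of $\Hom(G,\R)$. Then $N_\beta$ consists of the probability vectors of the form
\begin{equation}\label{eq:exp}
p_s=e^{u\cdot c_s-\beta F(s)},\qquad u\in\R^n .
\end{equation}
For $r\in\R^Y$ put
$$
d(r)=\sum_{s\in Y}r_sc_s\in\R^n,\qquad F\cdot r=\sum_{s\in Y}F(s)r_s .
$$
We call $d(p)$ the \emph{drift} of $p\in\Delta_Y$. When it is non-zero, its \emph{direction} is
$$
\theta(p)=d(p)/\|d(p)\|\in S^{n-1}.
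$$
The \emph{relative entropy} of $p,q\in\Delta_Y$ is
$$
D(p|q)=\sum_{s:\,p_s>0}p_s\log\frac{p_s}{q_s},
$$
with value $+\infty$ if $q_s=0<p_s$ for some $s$. Since $\log x\geq 1-1/x$, with equality only at $x=1$, we have Gibbs' inequality: $D(p|q)\geq0$, and $D(p|q)=0$ only when $p=q$.

\begin{lemma}\label{lem:key}
Let $p\in N_\beta$ and $q\in N_\gamma$. For every $r\in\R^Y$ with $d(r)=0$,
\begin{equation}\label{eq:key}
\sum_{s\in Y}r_s\log\frac{p_s}{q_s}=(\gamma-\beta)\,F\cdot r .
\end{equation}
In particular, if $d(p)=\lambda d(q)$ with $\lambda\geq0$, then
\begin{equation}\label{eq:ent}
D(p|q)+\lambda D(q|p)=(\gamma-\beta)\,F\cdot(p-\lambda q).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:exp}, $\log(p_s/q_s)=x\cdot c_s+(\gamma-\beta)F(s)$ for some $x\in\R^n$. Multiply by $r_s$ and sum. For \eqref{eq:ent} take $r=p-\lambda q$.
\end{proof}

\begin{prop}\label{prop:finite}
There is a $\beta_0>0$ such that $N_\beta$ is empty for $\beta<\beta_0$ and is a single point for $\beta=\beta_0$. For $\beta>\beta_0$ the drift does not vanish on $N_\beta$, and $\theta:N_\beta\to S^{n-1}$ is a homeomorphism.
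\end{prop}

\begin{proof}
Put
$$
\Phi_\beta(u)=\sum_{s\in Y}e^{u\cdot c_s-\beta F(s)},\qquad K_\beta=\{u\in\R^n:\ \Phi_\beta(u)\leq1\}.
$$
If $\Phi_\beta(u)=1$, then \eqref{eq:exp} defines a point $p\in N_\beta$, and $\nabla\Phi_\beta(u)=d(p)$.

For $u\neq0$ the homomorphism $g\mapsto u\cdot c_g$ is non-zero, so it takes a positive value on $G$, and therefore on $Y$. By compactness of $S^{n-1}$ there is an $\varepsilon>0$ with $\max_su\cdot c_s\geq\varepsilon\|u\|$ for all $u$. It follows that $K_\beta$ is compact and, since $\#Y\geq2$, that it is empty for $\beta\leq0$. The sets $K_\beta$ increase with $\beta$ and contain $0$ for large $\beta$. Let $\beta_0=\inf\{\beta:K_\beta\neq\emptyset\}$. Then $K_{\beta_0}=\bigcap_{\beta>\beta_0}K_\beta$ is non-empty by compactness. So $\beta_0>0$, and $N_\beta=\emptyset$ for $\beta<\beta_0$.

By minimality of $\beta_0$ we have $\Phi_{\beta_0}\geq1$ everywhere. A point of $K_{\beta_0}$ is thus a minimum of $\Phi_{\beta_0}$ and gives a $p\in N_{\beta_0}$ with $d(p)=0$. For any $q\in N_{\beta_0}$, \eqref{eq:ent} with $\lambda=0$ yields $D(p|q)=0$. Hence $N_{\beta_0}$ is a single point.

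Let $\beta>\beta_0$. If $p\in N_\beta$ had drift $0$, then \eqref{eq:ent} with $\lambda=0$ and $q\in N_{\beta_0}$ would give $D(p|q)=(\beta_0-\beta)F\cdot p<0$. So $\theta$ is defined and continuous on the compact set $N_\beta$. It is injective by \eqref{eq:ent} with $\gamma=\beta$. Given $v\in S^{n-1}$, let $u$ maximize $v\cdot u$ over $K_\beta$. Then $\Phi_\beta(u)=1$, so $u$ defines a $p\in N_\beta$. Every vector $x$ with $d(p)\cdot x<0$ points from $u$ into $K_\beta$ and therefore satisfies $v\cdot x\leq0$. Hence $v=\theta(p)$, and $\theta$ is onto.
\end{proof}

Theorem \ref{thm:mix} and Proposition \ref{prop:finite} together give the finite temperature part of the result, \cite[Theorem 4.13 and Corollary 4.14]{CT}.

\begin{thm}\label{thm:finite}
Under Assumption \ref{ass}, the set of abelian $\beta$-KMS states for $\alpha^F$ is
\begin{enumerate}
\item[$\bullet$] empty when $\beta<\beta_0$,
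\item[$\bullet$] a single point when $\beta=\beta_0$, and
\item[$\bullet$] affinely homeomorphic to $\Prob(S^{n-1})$ when $\beta>\beta_0$.
\end{enumerate}
If $G$ is nilpotent, this describes all the KMS states.
\end{thm}

\section{The abelian $\KMSi$ states}

A \emph{$\KMSi$ state} is a weak* limit of a sequence of $\beta_k$-KMS states with $\beta_k\to\infty$. It is \emph{abelian} if the states in the sequence can be taken to be abelian. Put
$$
C_b=\overline{\bigcup_{\beta\geq b}N_\beta},\qquad N_\infty=\bigcap_{b\in\N}C_b .
$$
The compact set $N_\infty\subseteq\Delta_Y$ consists of the limits of sequences $p^k\in N_{\beta_k}$ with $\beta_k\to\infty$. For $\beta>\beta_0$ let $\sigma_\beta:S^{n-1}\to N_\beta$ be the inverse of $\theta$. The following theorem contains \cite[Theorem 5.3]{CT}.

\begin{thm}\label{thm:sphere}
The drift does not vanish on $N_\infty$, and $\theta:N_\infty\to S^{n-1}$ is a homeomorphism. Its inverse $\sigma_\infty$ is given by
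$$
\sigma_\infty(v)=\lim_{\beta\to\infty}\sigma_\beta(v),\qquad v\in S^{n-1}.
$$
\end{thm}

Before proving it we deduce the zero temperature part of the result, \cite[Proposition 5.2 and Corollaries 5.4 and 5.5]{CT}.

\begin{cor}\label{cor:main}
Under Assumption \ref{ass}, the abelian $\KMSi$ states for $\alpha^F$ are exactly the states $\omega_\nu$ with $\nu\in\Prob(N_\infty)$. They form a compact convex set affinely homeomorphic to $\Prob(S^{n-1})$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:mix}, an abelian $\KMSi$ state has the form $\omega=\lim_k\omega_{\nu_k}$ with $\nu_k\in\Prob(N_{\beta_k})$ and $\beta_k\to\infty$. Let $\nu$ be a cluster point of $(\nu_k)$ in $\Prob(\Delta_Y)$. Then $\omega=\omega_\nu$. Each closed set $C_b$ carries all but finitely many $\nu_k$, and hence also $\nu$. So $\nu(N_\infty)=1$.

Conversely, by Theorem \ref{thm:sphere} every $\nu\in\Prob(N_\infty)$ is the image under $\sigma_\infty$ of a measure $\mu\in\Prob(S^{n-1})$. For integers $k>\beta_0$, let $\nu_k\in\Prob(N_k)$ be the image of $\mu$ under $\sigma_k$. By dominated convergence $\nu_k\to\nu$, so $\omega_\nu$ is the limit of the abelian $k$-KMS states $\omega_{\nu_k}$. Finally, $\mu\mapsto\nu\mapsto\omega_\nu$ is a composition of affine homeomorphisms.
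\end{proof}

\begin{cor}
If in addition $G$ is nilpotent, the set of all $\KMSi$ states for $\alpha^F$ is compact, convex and affinely homeomorphic to $\Prob(S^{n-1})$.
\end{cor}

\section{Proof of Theorem \ref{thm:sphere}}\label{sec:proof}

If $p^k\to p$ and $q^k\to q$ in $\Delta_Y$, and all coordinates of $p^k$ and $q^k$ are positive, then
\begin{equation}\label{eq:lim}
\sum_{s\in Y}p_s\log\frac{p^k_s}{q^k_s}\ \longrightarrow\ D(p|q)\in[0,\infty].
\end{equation}
Indeed, the terms with $p_s=0$ vanish identically, and each of the others converges to $p_s\log(p_s/q_s)\in(-\infty,\infty]$.

\begin{lemma}\label{lem:nonzero}
If $p\in N_\infty$, then $d(p)\neq0$.
\end{lemma}

\begin{proof}
Choose $p^k\in N_{\beta_k}$ with $p^k\to p$ and $\beta_k\to\infty$, and let $q\in N_{\beta_0}$. If $d(p)=0$, then \eqref{eq:key} with $r=p$ gives
$$
\sum_{s\in Y}p_s\log\frac{p^k_s}{q_s}=(\beta_0-\beta_k)\,F\cdot p\ \longrightarrow\ -\infty ,
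$$
contrary to \eqref{eq:lim}.
\end{proof}

\begin{lemma}\label{lem:inj}
If $p,q\in N_\infty$ and $d(p)=\lambda d(q)$ with $\lambda>0$, then $p=q$.
\end{lemma}

\begin{proof}
Put $r=p-\lambda q$, so that $d(r)=0$. Choose $p^k\in N_{\beta_k}$ and $q^k\in N_{\gamma_k}$ with $p^k\to p$, $q^k\to q$ and $\beta_k,\gamma_k\to\infty$. By replacing one of the two sequences with a subsequence we can arrange either that $\gamma_k\geq\beta_k$ for all $k$, or that $\gamma_k\leq\beta_k$ for all $k$, whichever we like. We make the choice for which $(\gamma_k-\beta_k)\,F\cdot r\leq0$. Then by \eqref{eq:key},
$$
\sum_{s\in Y}p_s\log\frac{p^k_s}{q^k_s}+\lambda\sum_{s\in Y}q_s\log\frac{q^k_s}{p^k_s}=(\gamma_k-\beta_k)\,F\cdot r\leq0 .
$$
Letting $k\to\infty$ and using \eqref{eq:lim}, we get $D(p|q)+\lambda D(q|p)\leq0$. Hence $p=q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
By the two lemmas, $\theta$ is defined, continuous and injective on the compact set $N_\infty$. Fix $v\in S^{n-1}$. Since $\Delta_Y$ is compact, $\sigma_\beta(v)$ has a cluster point as $\beta\to\infty$. Any such point $p$ lies in $N_\infty$, and $\theta(p)=v$ because $\theta$ is continuous on the open set $\{d\neq0\}$. Thus $\theta:N_\infty\to S^{n-1}$ is onto, and hence a homeomorphism. By injectivity the cluster point is unique, so $\sigma_\beta(v)$ converges to $\sigma_\infty(v)$.
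\end{proof}

\section{Two examples}

\subsection{The Heisenberg group}

Let $a,b$ be the standard generators of the discrete Heisenberg group and $z$ their commutator. As in \cite[Section 7.1]{CT}, take $Y=\{a^{\pm1},b^{\pm1},z^{\pm1}\}$ and $F=1$. With $c_a=(1,0)$ and $c_b=(0,1)$ we have $\Phi_\beta(u)=2e^{-\beta}(1+\cosh u_1+\cosh u_2)$, so $\beta_0=\log6$. On $N_\beta$,
$$
p_z=p_{z^{-1}}=e^{-\beta},\qquad p_ap_{a^{-1}}=p_bp_{b^{-1}}=e^{-2\beta},
$$
so all these quantities vanish on $N_\infty$. It follows that $p=\sigma_\infty(v)$ is given by
$$
p_{a^{\pm1}}=\frac{\max(\pm v_1,0)}{|v_1|+|v_2|},\qquad p_{b^{\pm1}}=\frac{\max(\pm v_2,0)}{|v_1|+|v_2|},\qquad p_{z^{\pm1}}=0 .
$$
The extremal $\KMSi$ states thus correspond to the four families of directed random walks in the plane, one for each quadrant.

\subsection{The integers with a redundant generator}

Let $G=\mathbb Z$, $Y=\{-1,1,2\}$, $c_s=s$ and $F(s)=|s|$. On $N_\beta$ we have $p_2=p_1^2$ and $p_1p_{-1}=e^{-2\beta}$, so on $N_\infty$ we have $p_2=p_1^2$ and $p_1p_{-1}=0$. These equations have two solutions in $\Delta_Y$, and by Theorem \ref{thm:sphere} both occur. In the coordinates $(p_{-1},p_1,p_2)$ they are
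$$
\sigma_\infty(-1)=(1,0,0),\qquad \sigma_\infty(1)=\left(0,\tfrac{\sqrt5-1}{2},\tfrac{3-\sqrt5}{2}\right).
$$
The steps $1$ and $2$ have the same cost per unit of distance, and both survive at zero temperature.

\end{document}
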